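# The Ricci iteration and prescribed Ricci curvature for Sp(n+1)-invariant metrics on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full family of $\mathrm{Sp}(n+1)$-invariant metrics on $S^{4n+3}$, $n\ge1$. For positive definite $T$, we show that $\operatorname{Ric}g=cT$ is solvable in this family if and only if an explicit algebraic inequality holds, and that the solution is unique up to scale. For the Ricci iteration we prove a sharp threshold theorem. Each shape of the Hopf fibre has exactly one critical size. Above it the iteration converges to the round metric, at it the iteration converges to Jensen's metric, and below it the iteration stops after finitely many steps. We also classify the ancient iterations and their limits.

## 1. Introduction

Fix $n\ge 1$. "Invariant" always means $\mathrm{Sp}(n+1)$-invariant. Let $\hat g$ be the unit round metric on $S^{4n+3}$, and consider the Hopf fibration $S^3\to S^{4n+3}\to\mathbb{HP}^n$. By [Z], every invariant metric has the form $g_{X,b}$: it is given by a positive definite symmetric $3\times3$ matrix $X$ on the vertical space and by $b\hat g$ on the horizontal space, and these spaces are orthogonal.

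We call the triple of eigenvalues of $X/b$ the *parameter* of the metric. It lies in $\mathcal P=(0,\infty)^3$. Put $\mathbf 1=(1,1,1)$. Up to scale there are two invariant Einstein metrics: the round metric, with parameter $\mathbf 1$, and Jensen's metric, with parameter $J=\mathbf 1/(2n+3)$.

A *Ricci iteration starting from a multiple of $g_0$* is a sequence of invariant metrics with $\operatorname{Ric}g_1=cg_0$ for some $c>0$ and $\operatorname{Ric}g_{r+1}=g_r$ for $r\geq1$. A metric $g$ *admits an ancient Ricci iteration* if $\operatorname{Ric}^r g=\operatorname{Ric}\cdots\operatorname{Ric}g$ is positive definite for every $r$. These notions are due to Rubinstein [R] and Pulemotov–Rubinstein [PR].

### Previous results

The case $X=tI$ is covered by [PR]. Buttsworth, Pulemotov, Rubinstein and Ziller [BPRZ] described both kinds of iteration on $S^3$, using Hamilton's solution of the prescribed Ricci curvature problem there [H]. For $n\geq1$ they obtained the following.

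* A sufficient condition for solving $\operatorname{Ric}g=cT$ (their Theorem B, strengthened in their Theorem 5.4). They left open whether the stronger condition is necessary. Their uniqueness result concerns $\mathrm{Sp}(n+1)\mathrm{Sp}(1)$-invariant $T$.
* Existence and convergence of the iteration in an unspecified neighbourhood of the round metric (their Theorem C).
* A necessary condition for ancient iterations in the $\mathrm{Sp}(n+1)\mathrm U(1)$-invariant subfamily, stated in a remark without proof.

Related work gives variational sufficient conditions for prescribing Ricci curvature [P2, PZ], local invertibility of the Ricci map [LW], and local stability of the iteration without symmetry assumptions [BH]; see also the survey [BP].

For the Ricci *flow* of invariant metrics, Sbiti [S] proved that the stable manifold of Jensen's metric separates the two possible forward behaviours. He also proved that the flow with initial parameter $x_1\le x_2\le x_3$ is ancient if and only if $x_2=x_3\le1$. To my knowledge, the corresponding global questions for the iteration have remained open.

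### New results

For $y\in\mathcal P$ write $\sigma(y)=y_1+y_2+y_3$ and $P(y)=y_1y_2y_3$. Let $\kappa(y)$ be the unique positive solution of
$$\kappa\,\sigma(y)+\sqrt{2\kappa^3P(y)}=2. \tag{1}$$
Then $\kappa(ty)=\kappa(y)/t$, so $\kappa$ measures the inverse size of the fibre. The *shape* of $y$ is $[y]=y/\sigma(y)$, a point of the open simplex $\Delta=\{y\in\mathcal P:\sigma(y)=1\}$.

**Theorem A.** *Let $T$ be an invariant metric with parameter $y$. There exist an invariant metric $g$ and $c>0$ with $\operatorname{Ric}g=cT$ if and only if $\kappa(y)<n+2$, that is,*
$$(n+2)(y_1+y_2+y_3)+\sqrt{2(n+2)^3y_1y_2y_3}>2 .$$
*In that case $c$ is unique and $g$ is unique up to scaling.*

By Lemma 1(b) below, $4\kappa$ is the function $c$ of [BPRZ, Theorem 5.4], so sufficiency is their result. Necessity, which answers their question, and uniqueness are new.

**Theorem B.** *There is a symmetric real-analytic function $\kappa_*:\Delta\to(n+1,n+\frac32]$ such that, for every invariant metric $g_0$ with parameter $y$:*

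1. *If $\kappa(y)<\kappa_*([y])$, there is a unique Ricci iteration starting from a multiple of $g_0$. It converges smoothly to $(4n+2)\hat g$.*
2. *If $\kappa(y)=\kappa_*([y])$, there is a unique such iteration. It converges smoothly to Jensen's metric with Einstein constant $1$.*
3. *If $\kappa(y)>\kappa_*([y])$, there is no such iteration.*

*Both bounds are sharp: $\inf\kappa_*=n+1$, and $\kappa_*=n+\frac32$ exactly at the centre of $\Delta$.*

We do not give $\kappa_*$ in closed form, but the bounds yield explicit criteria. For example, the iteration exists and converges to the round metric whenever $y_1+y_2+y_3\ge 2/(n+1)$.

**Theorem C.** *An invariant metric $g$ with parameter $x_1\le x_2\le x_3$ admits an ancient Ricci iteration if and only if $x_2=x_3\le1$. Write $x=(u,v,v)$. As $r\to\infty$:*

1. *If $u=v=1$, then $\operatorname{Ric}^rg$ is round for all $r$.*
2. *If $u=v<1$, it converges smoothly to a Jensen metric.*
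3. *If $u<v=1$, it collapses, in the Gromov–Hausdorff sense, to $\mathbb{CP}^{2n+1}$ with a Fubini–Study metric.*
4. *If $u<v<1$, it collapses to $\mathbb{CP}^{2n+1}$ with Ziller's second homogeneous Einstein metric.*

Comparing with Sbiti's theorem gives a two-sided, metric-by-metric form of [PR, Conjecture 2.5] for this family.

**Corollary.** *An invariant metric on $S^{4n+3}$ admits an ancient Ricci iteration if and only if it lies on an ancient Ricci flow.*

## 2. Preliminaries

Throughout, $\{i,j,k\}=\{1,2,3\}$, and inequalities between vectors are componentwise. We call $x\in\mathcal P$ *ordered* if $x_1\le x_2\le x_3$, and *isotropic* if it is a multiple of $\mathbf 1$. Put $s=\sigma/2$ and
$$\rho_i(x)=\frac{x_i^2-(x_j-x_k)^2}{2x_jx_k},\qquad R_i(x)=nx_i^2+\rho_i(x),\qquad B(x)=n+2-s(x).$$
Choose any oriented $\hat g$-orthonormal basis of the vertical space and write $g_x=g_{\operatorname{diag}x,\,1}$. The known curvature formula ([Z], [BPRZ, §5]) is
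$$\operatorname{Ric}g_x=4\,g_{\operatorname{diag}R(x),\,B(x)}, \tag{2}$$
where the right side need not be positive definite. Thus $\operatorname{Ric}g_x>0$ exactly on
$$\Omega=\{x\in\mathcal P: R(x)>0,\ B(x)>0\}.$$
On this set,
$$\operatorname{Ric}g_x=4B(x)\,g_{f(x)},\qquad f=R/B.$$
The map $f$ commutes with permutations of the coordinates. Note that
$$R_1(x)>0\iff (x_3-x_2)^2<x_1^2(1+2nx_2x_3). \tag{3}$$

Set $a_i=s-x_i$, so that $x_i=a_j+a_k$. Let $e_2=a_1a_2+a_2a_3+a_3a_1$ and $e_3=a_1a_2a_3$. Direct expansion gives
$$x_jx_k=a_i^2+e_2,\qquad P=se_2-e_3,\qquad \rho_i=\frac{2a_ja_k}{x_jx_k}.$$
Consequently
$$\sum\rho_i=2-\frac{4e_3}{P},\qquad \prod\rho_i=\frac{8e_3^2}{P^2}, \tag{4}$$
and
$$S(x):=\sum\frac{\rho_i}{x_i}=\frac{2e_2}{P}=\sum\frac1{x_i}-\frac{\sum x_i^2}{2P}. \tag{5}$$

If $x$ is ordered, then $a_1\ge a_2>0$, and so $\rho_3>0$. We call $x$ a *triangle* if all $a_i>0$, or equivalently if $\rho(x)>0$. In that case $\rho_i=1-\cos\alpha_i$, where the $\alpha_i$ are the angles of the Euclidean triangle with sides $x_i$.

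**Lemma 1.**

(a) *The function $\kappa$ is real-analytic and strictly decreasing in each variable, and $\frac32\le\kappa\sigma<2$.*

(b) *If $x$ is a triangle, then $\kappa(\rho(x))=1$. For each $y\in\mathcal P$ there is a triangle $x$ with $\rho(x)=\kappa(y)y$.*

(c) *For all $y,z\in\mathcal P$ we have $S(z)\le\kappa(y)\sum y_i/z_i$.*

*Proof.* Everything in (a) except $\kappa\sigma\ge\frac32$ follows from (1). The first claim of (b) follows from (4).

As $c$ runs from $0$ to $2/\max y_i$, the sum $\sum\arccos(1-cy_i)$ increases from $0$ to a value greater than $\pi$. When it equals $\pi$, its terms are the angles $\alpha_i$ of a triangle $x$ with $\rho(x)=cy$. The first claim of (b) then gives $c=\kappa(y)$.

Part (c) is Wolstenholme's classical inequality. Let $\epsilon_i$ be the unit vectors along the cyclically oriented sides of this triangle. Then $\epsilon_j\cdot\epsilon_k=-\cos\alpha_i$, and (5) gives
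$$\kappa(y)\sum\frac{y_i}{z_i}-S(z)=\frac{|\sum z_i\epsilon_i|^2}{2P(z)}\ge0.$$
Taking $z=\mathbf 1$ gives $\kappa\sigma\ge\frac32$. ∎

In particular, $y\mapsto([y],\kappa(y))$ is an analytic diffeomorphism $\mathcal P\to\Delta\times(0,\infty)$.

Let $q(x)=\max x_i/\min x_i$.

**Lemma 2.**

(a) *If $x\in\Omega$ and $x_i\ge x_j$, then $f_i(x)/f_j(x)\ge(x_i/x_j)^2$. Hence $f$ preserves the order of the coordinates, and $q(f(x))\ge q(x)^2$.*

(b) *Suppose $x^{(r)}\in\Omega$, $x^{(r)}\to x\in\mathcal P$ and $f(x^{(r)})\to y\in\mathcal P$. Then $x\in\Omega$ and $f(x)=y$.*

*Proof.* Since $a_j=x_i-a_k$,
$$\frac{R_i}{x_i^2}=n+\frac{2a_k}{P}-\frac{2a_k^2}{Px_i}.$$
The same formula holds with $j$ in place of $i$, which proves (a). In (b) we have $R(x)=B(x)y$. The component $R_i(x)$ belonging to the largest $x_i$ is positive. Hence $B(x)>0$ and $R(x)>0$. ∎

Two increasing functions of one variable will be used. Put $t_*=1/(2n+3)$, $\nu=1/(n+1)$ and
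$$\chi(t)=\frac{nt^2+\frac12}{n+2-\frac32t}\quad\Big(0<t<\tfrac{2(n+2)}3\Big),\qquad \varphi(t)=\frac{nt^2+1}{n+2-t}\quad(0\le t\le1).$$
Then $f(t\mathbf 1)=\chi(t)\mathbf 1$, and
$$\chi(t)-t=\frac{(2n+3)(t-t_*)(t-1)}{2n+4-3t},\qquad \varphi(t)-t=\frac{(n+1)(t-\nu)(t-1)}{n+2-t}. \tag{6}$$

## 3. Proof of Theorem A

Let $A(x)=(\partial\log f_i/\partial\log x_j)$ be the Jacobian of $f$ in logarithmic coordinates. Put
$$m=nP,\qquad w_i=\tfrac12(x_j^2+x_k^2-x_i^2)=sa_i-a_ja_k,\qquad \ell_i=x_jx_kR_i=mx_i+2a_ja_k.$$
On $\Omega$ we have $\ell>0$. Define a symmetric matrix $N$ by
$$N_{ii}=x_i^2+2mx_i,\qquad N_{ij}=-w_k.$$
Differentiating $R_i=nx_i^2+1-w_i/(x_jx_k)$ gives
$$A=(\operatorname{diag}\ell)^{-1}N+\frac{\mathbf 1x^{\mathsf T}}{2B}. \tag{7}$$

**Lemma 3.** *For every $x\in\Omega$, the matrix $A(x)$ is invertible and $A(x)^{-1}\mathbf 1>0$.*

*Proof.* Let $K$ be the adjugate of $N$. We have $w_j+w_k=x_i^2$ and
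$$w_1w_2+w_2w_3+w_3w_1=x_j^2x_k^2-w_i^2=4se_3.$$
It follows that $N\mathbf 1=2mx$ and
$$K_{jk}=4se_3+2mx_iw_i=\sigma a_i\ell_i-2mx_ia_ja_k, \tag{8}$$
$$K_{ii}=4se_3+2mx_jx_k(x_j+x_k+2m)=K_{ij}+2mx_k(2mx_j+\sigma a_i). \tag{9}$$

Assume $x$ is ordered, so that $a_1,a_2,w_1,w_2>0$. Then $K_{13},K_{23}>0$: use the first expression in (8) if $a_3\ge0$, and the second if $a_3<0$. By (9), $K_{11}>K_{13}$ and $K_{22}>K_{23}$. Also $K_{33}>K_{23}$, because
$$2mx_2+\sigma a_3\ge m(x_1+x_2)+\sigma a_3=\ell_1+\ell_2+2a_3^2>0.$$
Thus the diagonal and the third row of $K$ are positive. Therefore
$$\det N=(KN\mathbf 1)_3=2m(Kx)_3>0.$$

The entry $K_{12}$ can be negative. However, using (8) and then substituting $mx_j=\ell_j-2a_ia_k$ and $mx_k=\ell_k-2a_ia_j$, we find
$$\begin{aligned}K_{ij}\ell_j+K_{ik}\ell_k&=\sigma x_i\ell_j\ell_k-2a_i(mx_ka_j\ell_j+mx_ja_k\ell_k)\\&=2x_i^2\ell_j\ell_k+4a_i^2(a_j^2\ell_j+a_k^2\ell_k)>0.\end{aligned}$$
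Hence $\xi:=N^{-1}\ell>0$. By (7),
$$A=(\operatorname{diag}\ell)^{-1}N\Big(I+\frac{\xi x^{\mathsf T}}{2B}\Big).$$
The last factor has determinant $d=1+x\cdot\xi/(2B)>0$, and $A\xi=d\,\mathbf 1$. ∎

Let $\mathcal C=\{y\in\mathcal P:\kappa(y)<n+2\}$. It is diffeomorphic to $\Delta\times(0,n+2)$, so it is connected.

**Proposition 4.** *We have $\kappa(R(x))<1$ on $\Omega$, and $f$ is a real-analytic diffeomorphism from $\Omega$ onto $\mathcal C$.*

*Proof.* Let $x\in\Omega$. If $x$ is a triangle, then $R>\rho>0$, so $\kappa(R)<\kappa(\rho)=1$. Otherwise $e_3\le0$, so $\sigma(R)>2$ by (4), and again $\kappa(R)<1$. Thus $\kappa(f(x))=B\kappa(R)<n+2$, and $f(\Omega)\subset\mathcal C$.

We show that $f:\Omega\to\mathcal C$ is proper. Suppose $f(x^{(r)})\to y\in\mathcal C$. We have $\sigma(x^{(r)})<2n+4$, and $q(x^{(r)})$ is bounded by Lemma 2(a). Pass to a subsequence along which $\sigma(x^{(r)})$ converges and $[x^{(r)}]\to z\in\Delta$.

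If $\sigma(x^{(r)})\to0$, then $\rho(z)=(n+2)y$, since $\rho$ is scale invariant. So $z$ is a triangle and $\kappa(y)=n+2$, a contradiction. Hence $x^{(r)}$ converges in $\mathcal P$, and its limit lies in $\Omega$ by Lemma 2(b).

By Lemma 3, $f$ is now a proper local diffeomorphism to a connected manifold, hence a covering. By Lemma 2(a), every preimage of $\mathbf 1$ is isotropic. Since $\chi$ is injective, the only preimage is $\mathbf 1$. The covering therefore has one sheet. ∎

Write $F=f^{-1}:\mathcal C\to\Omega$. It commutes with permutations.

*Proof of Theorem A.* Rescale so that $T=g_{Y,1}$. If $y\in\mathcal C$, diagonalize $Y$ and take $g=g_{F(y)}$.

Conversely, suppose $\operatorname{Ric}g_{X,1}=cT$ with $c>0$, and choose a basis in which $X=\operatorname{diag}x$. By (2), $x\in\Omega$, $c=4B(x)$, and $Y=\operatorname{diag}y$ with $y=f(x)$. So $y\in\mathcal C$ and $x=F(y)$. Since $F$ commutes with permutations, $x_i$ is determined by $y_i$ and the unordered spectrum of $Y$. Thus $X$ acts on each eigenspace of $Y$ as a scalar determined by $Y$. This proves uniqueness. ∎

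## 4. Proof of Theorem C

The metric $g_x$ admits an ancient iteration exactly when $f^r(x)\in\Omega$ for all $r\ge0$.

*Necessity.* Suppose this holds and $x$ is ordered. Every point $z$ of the orbit is ordered and satisfies $z_2z_3\le s(z)^2<(n+2)^2$. By (3), $z_3-z_2\le Cz_1$, with $C$ depending only on $n$.

If $\theta=x_2/x_3<1$, then Lemma 2(a) gives $z_2/z_3\le\theta$ along the orbit, so $q(z)\le C/(1-\theta)$. This contradicts $q(f^r(x))\ge q(x)^{2^r}\to\infty$. Hence $x=(u,v,v)$ with $u\le v$.

For such a point, $R_1=nu^2+u^2/(2v^2)$, and $f(x)=(u',v',v')$ with
$$v'=\frac{nv^2+1-\frac u{2v}}{n+2-v-\frac u2},\qquad v'-1=(v-1)\,\frac{n(v+1)+1+\frac u{2v}}{n+2-v-\frac u2}. \tag{10}$$
If $v>1$, then $v'-1\ge\frac{2n+1}{n+1}(v-1)$. The orbit would be unbounded, which is impossible in $\Omega$. So $v\le1$.

*Sufficiency.* If $u\le v\le1$, then $(u,v,v)\in\Omega$ by inspection. Lemma 2(a) and (10) give $u'\le v'\le1$. So the whole orbit lies in $\Omega$.

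*Limits.* Write $f^r(x)=(u_r,v_r,v_r)$. We have
$$\operatorname{Ric}^rg_x=4B(f^{r-1}(x))\,g_{f^r(x)}.$$
Cases 1 and 2 follow from (6) and the monotonicity of $\chi$. If $u<v$, then $u_r/v_r\to0$ by Lemma 2(a). In case 3, (10) gives $v_r\equiv1$.

In case 4, (10) and $\varphi(v_r)\le1\le1/v_r$ give $v_{r+1}\le\varphi(v_r)$. Thus $v_r\le\varphi^r(v)$, which tends to $\nu$ by (6). Also $v_{r+1}=\varphi(v_r)+o(1)$, so $\liminf v_r$ is a fixed point of $\varphi$. Hence
$$f^r(x)\to(0,\nu,\nu)\qquad\text{whenever }u<v<1. \tag{11}$$

The metric $g_{(u,v,v)}$ makes $S^{4n+3}\to\mathbb{CP}^{2n+1}$ a Riemannian submersion with fibres of length $2\pi\sqrt u$. The base metric depends only on $v$. By [Z], it is Fubini–Study for $v=1$ and the second Einstein metric for $v=\nu$. In cases 3 and 4, the factors $4B$ have a positive limit, the base metrics converge smoothly, and the fibre lengths tend to zero. This gives the stated limits. ∎

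## 5. Three estimates

The first two estimates will locate the threshold in Theorem B. The third will show that each ray crosses it only once. Put
$$h(x)=\frac1{2\kappa(x)},\qquad \mu(x)=\max\{s(x),x_1,x_2,x_3\}.$$
Then $h(t\mathbf 1)=t$, and $h\le\sigma/3$ by Lemma 1(a).

**Lemma 5.** *For $x\in\Omega$ we have $h(f(x))\ge\chi(h(x))$. The inequality is strict unless $x$ is isotropic.*

*Proof.* Write $y=f(x)$, $R=R(x)$, $B=B(x)$ and $\kappa_0=\kappa(R)<1$. We first show that
$$G(z):=\sum\frac{R_i}{z_i}-S(z)+n\sigma(z)\ \ge\ 2n\sigma(x)\qquad\text{for all }z\in\mathcal P. \tag{12}$$
Following Pulemotov's variational principle [P1], consider
$$\Phi(z)=\frac{\operatorname{Scal}(g_z)}{4\operatorname{tr}_{g_z}g_y}=\frac{S(z)-n\sigma(z)+4n(n+2)}{\sum y_i/z_i+4n}.$$
The numbers $\Phi(z)-B$ and $2n\sigma(x)-G(z)$ have the same sign, and both vanish at $z=x$. By Lemma 1(c),
$$G(z)\ge(1-\kappa_0)\sum R_i/z_i+n\sigma(z).$$
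So $\{\Phi\ge B\}$ is compact and nonempty. Thus $\Phi$ attains a maximum $c\ge B$ at some point $z$.

The derivative of the numerator of $\Phi$ with respect to $1/z_i$ is $R_i(z)$. Hence $R(z)=cy$. The numerator also equals $\sum R_i(z)/z_i+4nB(z)$, so $B(z)=c$. Therefore $z\in\Omega$ and $f(z)=y$. Proposition 4 gives $z=x$ and $c=B$, which proves (12).

Now choose a triangle $z$ with $\rho(z)=\kappa_0R$, using Lemma 1(b). Then
$$G(\lambda z)=\lambda^{-1}(\kappa_0^{-1}-1)S(z)+\lambda n\sigma(z).$$
Minimizing over $\lambda>0$ and using (12), we get
$$(\kappa_0^{-1}-1)\,S(z)\sigma(z)\ge n\sigma(x)^2.$$
For a triangle, $P=\prod(a_j+a_k)\ge8e_3$, so $S\sigma=4+4e_3/P\le\frac92$. Equality forces $z$, hence $R$, hence $x$, to be isotropic. Thus $\kappa_0^{-1}\ge1+\frac29n\sigma(x)^2$, and
$$h(y)=\frac1{2B\kappa_0}\ge\chi(\sigma(x)/3)\ge\chi(h(x)).$$
The first inequality is strict for non-isotropic $x$. ∎

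**Lemma 6.** *If $x\in\Omega$ and $\mu(x)<\nu$, then $\kappa(f(x))>n+1$.*

*Proof.* Let $x$ be ordered. We claim that $1/\kappa(R)\le1+n\mu^2$. Note that $\sum R_i/x_i=S(x)+2ns$.

If $a_3\ge0$, then $S(x)>0$ and $P\le se_2$. Lemma 1(c) with $z=x$ gives
$$\frac1{\kappa(R)}\le1+\frac{2ns}{S(x)}=1+\frac{nsP}{e_2}\le1+ns^2.$$

If $a_3<0$, take $z=(x_1,x_2,x_1+x_2)$. Then $z_3<x_3$ and $S(z)=2/z_3$. Also $S(x)=2(x_1x_2-a_3^2)/P\le2/x_3$. Lemma 1(c) gives
$$\frac2{\kappa(R)}\le z_3\Big(\frac{R_1}{x_1}+\frac{R_2}{x_2}\Big)+R_3\le x_3\,(S(x)+2ns)\le2+2nsx_3.$$

This proves the claim. Since $B\ge n+2-\mu$, we obtain $1/\kappa(f(x))\le\varphi(\mu)<\varphi(\nu)=\nu$. ∎

**Lemma 7.** *Suppose $x\in\Omega$, $\mu(x)<\nu$, and $y=f(x)$ also lies in $\Omega$. Then $\mu(y)<\nu$, and $A(x)^{-1}$ maps positive vectors to positive vectors.*

*Proof.* Let $x$, and hence $y$, be ordered. We use $\nu\le\frac12$ and $n\nu^2\le\frac14$.

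By Lemmas 1(a) and 6, $s(y)<1/\kappa(y)<\nu$. Hence $ny_2y_3\le\frac14$. Applying (3) to $y$ gives $y_3-y_2\le\frac54y_1$, that is,
$$R_3(x)-R_2(x)\le\tfrac54R_1(x). \tag{13}$$

We first show that $x$ is an acute triangle, with a quantitative bound. Put
$$\zeta=\frac{x_3^2-x_2^2}{x_1^2},\qquad p=\frac{x_2+x_3}{x_1}\geq 2,\qquad \beta=nx_2x_3\le\frac14.$$
Using $\rho_3-\rho_2=\sigma a_1(x_3-x_2)/P$, we compute
$$2x_2x_3R_1=x_1^2\Big(2\beta+1-\frac{\zeta^2}{p^2}\Big),\qquad 2x_2x_3(R_3-R_2)=x_1^2\,\zeta\Big(2\beta+p-\frac1p\Big). \tag{14}$$
Suppose $\zeta\ge\frac34$. Then $p\ge1+\sqrt7/2>2.3$, and (13) and (14) imply
$$3\Big(p-\frac1p\Big)+\frac{45}{16p^2}\le5+4\beta\le6.$$
The left side is increasing for $p\ge2$, and at $p=2.3$ it exceeds $5.59+0.53>6$. This is a contradiction. So $\zeta<\frac34$, and
$$2w_1\ge2w_2\ge2w_3=(1-\zeta)x_1^2>\tfrac14x_1^2. \tag{15}$$

In particular $\rho_3(x)<1$, so $y_3<\varphi(\mu(x))<\nu$. Together with $s(y)<\nu$, this gives $\mu(y)<\nu$. All coordinates of $x$ and $y$ are therefore less than $\frac12$.

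Next we show that the off-diagonal entries of $A$ are nonpositive. By (7) and $\ell_i=Bx_jx_ky_i$, the inequality $A_{ij}\le0$ is equivalent to
$$y_ix_j^2x_k\le2w_k.$$
There are three cases.

* If $j=1$, the left side is at most $x_1^2/4$, and (15) applies.
* If $k=1$, the left side is at most $x_3^2/4$, while $2w_1\ge x_3^2$.
* If $i=1$, then (14) and $B>\frac52$ give $y_1x_2x_3\le\frac3{10}x_1^2$. So the left side is at most $\frac3{20}x_1^2$, and (15) applies.

We finish with the standard M-matrix argument. By Lemma 3, $\xi=A^{-1}\mathbf 1>0$. Suppose $A\eta>0$, and let $c=\min_i\eta_i/\xi_i$, attained at the index $i$. The vector $\eta-c\xi$ is nonnegative and its $i$th entry is zero. Hence
$$(A\eta)_i-c=\big(A(\eta-c\xi)\big)_i\le0.$$
Thus $c>0$, and so $\eta>0$. ∎

## 6. Proof of Theorem B

Let $E\subset\mathcal C$ be the set of $y$ for which $y^{(r)}=F^r(y)$ is defined for all $r\ge0$. Fix a basis in which $g_0$ is a multiple of $g_y$. By Theorem A and its proof, an iteration starting from a multiple of $g_0$ exists exactly when $y\in E$. It is then unique and given by
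$$g_r=4B(y^{(r+1)})\,g_{y^{(r)}},\qquad r\ge1. \tag{16}$$
Let $U$ and $W$ be the sets of $y\in E$ whose orbits converge to $\mathbf 1$ and to $J$, respectively. For $y\in\mathcal C$, the point $y$ belongs to $E$, $U$ or $W$ if and only if $F(y)$ does.

At a fixed point $t\mathbf 1$, formula (7) shows that $A$ has the eigenvalues
$$\frac{(4n+3)t^2}{1+2nt^2}\ \text{ on }\mathbb R\mathbf 1,\qquad \frac{3+4nt^2}{1+2nt^2}\ \text{ on }\mathbf 1^\perp.$$
For $t=1$ both exceed $1$. So $\mathbf 1$ is attracting for $F$, and $U$ is open. For $t=t_*$ the first lies in $(0,1)$ and the second exceeds $1$. So $J$ is a hyperbolic fixed point of $F$ with stable plane $\mathbf 1^\perp$.

**Step 1: $E$ is closed in $\mathcal P$.**

On $\Omega\cap\mathcal C$ we have $\frac{3}{2n+4}<\sigma<2n+4$. Hence every subset of $\Omega\cap\mathcal C$ on which $q$ is bounded is relatively compact in $\mathcal P$.

Suppose a sequence in $E$ converges to $y\in\mathcal P$. Its image under $F$ lies in $E\cap\Omega$ and has bounded $q$, by Lemma 2(a). So the image has a subsequential limit $x$ in the closure $\overline E$, taken in $\mathcal P$. By Lemma 2(b), $y\in\mathcal C$ and $F(y)=x$. Thus $\overline E\subset\mathcal C$ and $F(\overline E)\subset\overline E$. This means $\overline E\subset E$.

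**Step 2: $E=U\sqcup W$.**

Let $y\in E$. By Lemma 2(a), $q(y^{(r)})\le q(y)^{2^{-r}}\to1$. So the orbit is relatively compact in $\mathcal P$, and its set $L$ of limit points is a nonempty compact set of isotropic points.

Applying Lemma 2(b) to convergent subsequences of consecutive pairs gives $L\subset\Omega$ and $f(L)=L$. Since $\chi$ is increasing, $f$ fixes the smallest and the largest point of $L$. By (6), each of these is $J$ or $\mathbf 1$. If $\mathbf 1\in L$, the orbit enters the open set $U$, so $y\in U$. Otherwise $L=\{J\}$ and $y\in W$.

It follows that $W=E\setminus U$ is closed in $\mathcal P$.

The isotropic points are now easy to describe. By (6), the iterates of $\chi^{-1}$ converge to $1$ on $(t_*,\infty)$. Starting below $t_*$, they decrease for as long as they are defined, so they cannot converge to $t_*$ or $1$. Therefore
$$t\mathbf 1\in U\ \text{ for }t>t_*,\qquad t_*\mathbf 1\in W,\qquad t\mathbf 1\notin E\ \text{ for }t<t_*. \tag{17}$$

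**Step 3: $W$ is an embedded real-analytic surface.**

We use the local stable manifold theorem for a hyperbolic fixed point of an analytic diffeomorphism ([KH, §6.2]; see [CFL] for analyticity). It gives an open neighbourhood $\mathcal N$ of $J$, with compact closure in $\mathcal C$, with the following property. The set $W_{\rm loc}$ of points whose forward orbits stay in $\mathcal N$ is contained in $W$, and near $J$ it is an embedded analytic surface tangent to $\mathbf 1^\perp$.

We claim that $W=W_{\rm loc}$ near $J$. Otherwise, take a sequence in $W\setminus W_{\rm loc}$ converging to $J$, and for each of its points take the first iterate outside $\mathcal N$. These iterates lie in the compact set $W\cap F(\overline{\mathcal N})\setminus\mathcal N$. By Lemma 2(a), their values of $q$ tend to $1$. A subsequential limit is then an isotropic point of $W$ other than $J$, contradicting (17).

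For any $y\in W$, some $F^r$ maps a neighbourhood of $y$ diffeomorphically onto an open set on which $W=W_{\rm loc}$ is such a surface. Since a point lies in $W$ exactly when its image does, $W$ is an embedded analytic surface near $y$.

**Step 4: $n+1<\kappa\le n+\frac32$ on $W$, with equality only at $J$.**

Let $y\in W$. Since $\mu(J)=\frac3{4n+6}<\nu$, we have $\mu(y^{(r)})<\nu$ for large $r$. Moreover $y^{(r)}\in\Omega$ for every $r\ge1$. Downward induction using Lemma 7 gives
$$\mu(y^{(r)})<\nu\qquad\text{for all }r\ge1. \tag{18}$$
Lemma 6, applied to $y^{(1)}$, gives $\kappa(y)>n+1$.

Put $h_r=h(y^{(r)})$, so that $h_r\to t_*$. If $h_r<t_*$ for some $r$, then Lemma 5 and (6) give $\chi(h_{r+1})\le h_r<\chi(h_r)$. The sequence would then decrease from that point on, a contradiction. Thus $h_r\ge t_*$ for all $r$.

If $y\ne J$, then $y^{(1)}$ is not isotropic, by (17). Hence $h_0>\chi(h_1)\ge t_*$, which says $\kappa(y)<n+\frac32$. Finally, $\kappa(J)=n+\frac32$.

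**Step 5: $W$ is transverse to every ray from the origin.**

Work in logarithmic coordinates, where the radial direction is $\mathbf 1$. For $y\in W$ put $\eta^{(r)}=DF^r(y)\mathbf 1$. Then
$$\eta^{(r+1)}=A(y^{(r+1)})^{-1}\eta^{(r)}.$$
Lemma 3 gives $\eta^{(1)}>0$. For $r\ge1$, both $y^{(r+1)}$ and its image $y^{(r)}$ lie in $\Omega$. By (18), Lemma 7 applies to $y^{(r+1)}$. Hence $\eta^{(r)}>0$ for all $r$.

If $\mathbf 1$ were tangent to $W$ at $y$, then $\eta^{(r)}$ would be tangent to $W$ at $y^{(r)}$. A subsequential limit of $\eta^{(r)}/|\eta^{(r)}|$ would be a nonnegative unit vector in $T_JW=\mathbf 1^\perp$. No such vector exists.

**Step 6: conclusion.**

The shape map $W\to\Delta$ is a local analytic diffeomorphism by Step 5. It is proper, because $W$ is closed and lies in $\{n+1\le\kappa\le n+\frac32\}$. So it is a covering. By (17), the centre of $\Delta$ has exactly one preimage. Hence $W$ is the graph
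$$W=\{y:\kappa(y)=\kappa_*([y])\}$$
of a real-analytic function $\kappa_*$ on $\Delta$. This function is symmetric because $F$ commutes with permutations.

The complement of $W$ is the disjoint union of the open sets $U$ and $\mathcal P\setminus E$. It also has exactly two components, $\{\kappa<\kappa_*\}$ and $\{\kappa>\kappa_*\}$. By (17), the first is $U$ and the second is $\mathcal P\setminus E$. Together with (16), this proves assertions 1–3.

Step 4 gives the bounds on $\kappa_*$ and the equality case. It remains to show that $\inf\kappa_*=n+1$. Choose $x=(u,v,v)\in W$ with $u<v$, which is possible because $W$ meets every ray. Then $v<s(x)<1/\kappa(x)<\nu<1$. By Theorem C, all the iterates $f^r(x)$ are defined, and they lie in $W$. By (11) they converge to $(0,\nu,\nu)$. Passing to the limit in (1) gives $\kappa(f^r(x))\to1/\nu=n+1$. ∎

**Remark.** Theorems B and C together classify the invariant Ricci iterations indexed by all of $\mathbb Z$. In particular, for each ratio $u/v\in(0,1)$ there is exactly one parameter $(u,v,v)$ on an iteration that emerges from Ziller's Einstein metric on $\mathbb{CP}^{2n+1}$ and converges to Jensen's metric on $S^{4n+3}$.

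## References

[BH] T. Buttsworth, M. Hallgren, *Local stability of Einstein metrics under the Ricci iteration*, arXiv:1907.10222.

[BP] T. Buttsworth, A. Pulemotov, *The prescribed Ricci curvature problem for homogeneous metrics*, arXiv:1911.08214.

[BPRZ] T. Buttsworth, A. Pulemotov, Y. A. Rubinstein, W. Ziller, *On the Ricci iteration for homogeneous metrics on spheres and projective spaces*, arXiv:1811.01724.

[CFL] X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003).

[H] R. S. Hamilton, *The Ricci curvature equation*, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984.

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[LW] J. Lauret, C. E. Will, *Prescribing Ricci curvature on homogeneous spaces*, arXiv:2010.03643.

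[P1] A. Pulemotov, *Metrics with prescribed Ricci curvature on homogeneous spaces*, arXiv:1504.01498.

[P2] A. Pulemotov, *Maxima of curvature functionals and the prescribed Ricci curvature problem on homogeneous spaces*, arXiv:1808.10798.

[PR] A. Pulemotov, Y. A. Rubinstein, *Ricci iteration on homogeneous spaces*, Trans. Amer. Math. Soc. 371 (2019), 6257–6287.

[PZ] A. Pulemotov, W. Ziller, *On the variational properties of the prescribed Ricci curvature functional*, arXiv:2110.14129.

[R] Y. A. Rubinstein, *Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics*, Adv. Math. 218 (2008), 1526–1565.

[S] S. Sbiti, *On the Ricci flow of homogeneous metrics on spheres*, arXiv:2006.02566.

[Z] W. Ziller, *Homogeneous Einstein metrics on spheres and projective spaces*, Math. Ann. 259 (1982), 351–358.
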